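\documentclass[12pt]{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\numberwithin{equation}{subsection}

\def\CC{{\mathbf C}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\cK{{\mathcal K}}
\def\cL{{\mathcal L}}

\begin{document}

\title{Poincar\'e polynomials and monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Denef and Loeser which relates
the degrees of a finite Coxeter group to the monodromy zeta functions
of the discriminants of its parabolic subgroups. The proof consists in
integrating along the imaginary directions over a closed chamber. It
uses neither the classification, nor Macdonald's integral, nor the
Salvetti complex. We also recover their monodromy formulas for the
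invariant quadric, without resolution of singularities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}Let $f$ be a non constant complex polynomial vanishing at
the origin. Its Milnor fibre $F$ at that point carries a monodromy
transformation $h$, whose zeta function is
$$
Z_f(T):=\prod_{m\geq0}\det\bigl(1-Th^*\mid H^m(F,\QQ)\bigr)^{(-1)^{m+1}}.
$$

\subsection{}Let $G$ be a finite group generated by orthogonal
reflections of the Euclidean space $V=\RR^n$. The quotient $V_\CC/G$ is
an affine space, with homogeneous invariants of degrees
$d_1,\dots,d_n$ as coordinates. Let $\Phi$ be a set of linear
equations, one for each of the $N$ reflecting hyperplanes. The
discriminant $\Delta:=\prod_{\alpha\in\Phi}\alpha^2$ is a polynomial on
$V_\CC/G$, and we write $Z(T,G)$ for its zeta function. Let $S$ be the
set of vertices of the Coxeter diagram. For $I\subset S$, let $G_I$ be
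the subgroup generated by the corresponding reflections. We call $I$
connected if it is non empty and spans a connected subgraph. The
following result is due to Denef and Loeser.

\begin{theorem}\label{main}For every finite Coxeter group $G$,
$$
\prod_{I\subset S\ \text{\rm connected}}Z(-T,G_I)^{(-1)^{|I|}}
=\prod_{j=1}^n\frac{1-T^{d_j}}{1-T}.
$$
\end{theorem}

Their first proof \cite{DL1} goes through Springer's regular elements
and treats the irreducible groups one at a time; see \cite{DeLe} for an
equivariant refinement. Their second proof \cite{DL2} compares
Macdonald's integral, evaluated by Opdam \cite{Op}, with the
determinant formula of Anderson \cite{An} and Loeser and Sabbah
\cite{LS}. It also requires three monodromy computations on equivariant
resolutions. Etingof has since evaluated the integral without the
classification \cite{Et}, so that this second proof is now uniform.

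\subsection{}Let $\ell$ be the length function of $G$ and set
$P_J(T):=\sum_{w\in G_J}T^{\ell(w)}$. We shall obtain
Theorem~\ref{main} by M\"obius inversion from a closed formula.

\begin{theorem}\label{closed}If $G\neq1$, then
$$
Z(T,G)=\prod_{J\subset S}P_J(-T)^{(-1)^{|J|}}.
$$
\end{theorem}

The idea is as follows. When the real part of $z$ lies in a closed
chamber, each root takes its value at $z$ in a fixed half-plane, so
$\log\Delta(z)$ has a preferred branch. One may therefore integrate,
with respect to the imaginary part of $z$, classes on the covering
defined by $\log\Delta$. Over the face of type $J$ the imaginary space
is cut into the chambers of $G_J$, and the integral is the sum $P_J$
over these chambers. Since the closed chamber has no cohomology with
compact supports, these sums account for the whole zeta function.

\subsection{}The closest earlier work concerns Artin groups. Salvetti
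\cite{Sa} retracted the complement of the discriminant onto a finite
cell complex and determined its twisted boundary operator, whose
coefficients are quotients of the $P_J$. This complex computes the
cohomology of the Milnor fibre (see \cite{Ca}). Salvetti and Villa
\cite{SV} deduced from the boundary formula an embedding into the chain
complex of a simplex, with cokernel a sum of cyclic modules of orders
$P_J$; see also \cite[\S2.4]{PS}. Theorem~\ref{closed} can be extracted
from these results as well, although we have not found it stated.
Proposition~\ref{key} below is a geometric counterpart of their
embedding. The simplification is that the map is defined directly and
computed one point at a time, so that the cell complex, the retraction
and the boundary formula are all dispensed with.

Sorting points by their real parts goes back to Fox and Neuwirth
\cite{FN} and Fuks \cite{Fu}; for other reflection groups see
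\cite{KS}. Sums over chambers weighted by separating hyperplanes occur
in Varchenko's bilinear form \cite{Va}. Reading a zeta function on an
infinite cyclic covering is an idea of Milnor \cite{Mi2}.

\subsection{}Section~\ref{sec2} collects the textbook facts we use.
Theorems \ref{closed} and \ref{main} are proved in sections \ref{sec3}
and \ref{sec4}. Section~\ref{sec5} is not needed for these proofs. It
shows that the three monodromy computations of \cite{DL2} can also be
done by separating real and imaginary parts.

\section{Chambers and coverings}\label{sec2}

\subsection{Chambers}\label{ch}For $G=1$ both sides of
Theorem~\ref{main} equal $1$, so we assume $G\neq1$. Rescaling $\Delta$
does not change $Z(T,G)$. We may thus take the forms $\alpha\in\Phi$ of
norm one and non negative on a closed chamber $C$, and identify $S$
with the set of those defining its walls. For $J\subset S$, set
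\begin{align*}
C_J&:=\{x\in V\mid \alpha(x)=0\text{ for }\alpha\in J,\
\alpha(x)>0\text{ for }\alpha\in S\setminus J\},\\
D_J&:=\{y\in V\mid \alpha(y)>0\text{ for }\alpha\in J\}.
\end{align*}
We use the following facts \cite[Chapter 1]{Hu}.
\begin{enumerate}
\item[(a)]The map $C\to V/G$ is a homeomorphism. The chamber
$C\simeq[0,\infty)^{|S|}\times\RR^{n-|S|}$ is the disjoint union of the
faces $C_J\simeq\RR^{n-|J|}$.
\item[(b)]A point $x\in C_J$ has stabilizer $G_J$. The forms of $\Phi$
vanishing at $x$ make up the set $\Phi_J$ of equations of the
reflecting hyperplanes of $G_J$.
\item[(c)]The complement in $V$ of these hyperplanes is the disjoint
union of the open convex cones $wD_J$, $w\in G_J$. Exactly $\ell(w)$
forms of $\Phi_J$ are negative on $wD_J$, and $\det w=(-1)^{\ell(w)}$.
\end{enumerate}
The degrees will enter only in the last line of the proof, through the
classical identity
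\begin{equation}\label{sol}
P_S(T)=\prod_{j=1}^n\frac{1-T^{d_j}}{1-T},
\end{equation}
which has a short case-free proof (\cite{So}, \cite[\S3.15]{Hu}).

\subsection{Zeta functions}Cohomology has rational coefficients unless
others are indicated. We use the usual formalism of compact supports
\cite{Iv}; in particular, the stalk of $R^mp_!\QQ$ at $x$ is
$H^m_c(p^{-1}(x))$. Set $\Lambda:=\QQ[t,t^{-1}]$. For a graded
$\Lambda$-module $H$ of finite dimension over $\QQ$, put
$$
\zeta(H):=\prod_m\det(1-Tt\mid H^m)^{(-1)^{m+1}}.
$$
This is multiplicative in long exact sequences. If $f$ is a polynomial
with $f(0)=1$, the characteristic polynomial of $t$ on
$\Lambda/(f(t^{-1}))$ is $T^{\deg f}f(T^{-1})$, hence
\begin{equation}\label{cyc}
\det\bigl(1-Tt\mid\Lambda/(f(t^{-1}))\bigr)=f(T).
\end{equation}

\subsection{The cyclic covering}\label{cov}Let $U\subset V_\CC$ be the
set where $\Delta\neq0$; the group $G$ acts freely on it. As $\Delta$
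is weighted homogeneous on $V_\CC/G$, we may take as Milnor fibre the
complex manifold $F:=\{\Delta=1\}/G$, and as monodromy $h$ the map
induced by $z\mapsto e^{\pi i/N}z$ (\cite[\S9]{Mi1},
\cite[Chapter 3, \S1]{Di}). Consider the covering
$$
Y:=\{(Gz,u)\in U/G\times\CC\mid\Delta(z)=e^u\}
$$
of $U/G$. Let $\tau$ be the deck transformation $u\mapsto u+2\pi i$,
and let $t$ act on cohomology by $\tau^*$.

The map $(Gz,u)\mapsto(Ge^{u/2N}z,u)$ identifies $F\times\CC$ with $Y$,
and $\tau$ becomes the product of $h^{-1}$ and a translation. Thus
$H_c^{m+2}(Y)=H_c^m(F)$, with $t$ acting by $(h^{-1})^*$. By Poincar\'e
duality this operator is the transpose of $h^*$ on $H^{2n-2-m}(F)$.
Therefore
\begin{equation}\label{zy}
Z(T,G)=\zeta(H_c^*(Y)).
\end{equation}

\section{Integration along the imaginary directions}\label{sec3}

\subsection{}Set $X:=(C+iV)\cap U$. On $X$ each $\alpha\in\Phi$ is non
zero and has non negative real part. Hence, taking principal values,
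$$
\lambda(z):=2\sum_{\alpha\in\Phi}\operatorname{Log}\alpha(z)
$$
is a continuous logarithm of $\Delta$ on $X$.

\begin{lem}\label{jump}For $x\in C_J$, $y\in D_J$ and $w\in G_J$, we
have
$$
\lambda(x+iwy)=\lambda(x+iy)-2\pi i\,\ell(w).
$$
\end{lem}

\begin{proof}Since $x+iwy=w(x+iy)$, both sides have the same real part
$\log|\Delta|$. The set $\Phi\setminus\Phi_J$ consists of the elements
of $\pm\Phi$ which are positive at $x$. It is therefore permuted by
$w$, and contributes equally to the two values of $\lambda$. A form
$\alpha\in\Phi_J$ contributes $\pi$ to
$\operatorname{Im}\lambda(x+iy)$. It contributes $\pi$ or $-\pi$ to
$\operatorname{Im}\lambda(x+iwy)$, according to the sign of
$\alpha(wy)$. By \ref{ch}~(c), the negative sign occurs $\ell(w)$
times.
\end{proof}

Let $p:Y\to V/G=C$ send $(Gz,u)$ to the orbit of $\operatorname{Re}z$.
Since $p\circ\tau=p$, the $R^mp_!\QQ$ are sheaves of $\Lambda$-modules.
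Write $\Lambda_C$ for the constant sheaf on $C$ with stalk $\Lambda$.

\begin{prop}\label{key}We have $R^mp_!\QQ=0$ for $m\neq n$, and there
is an exact sequence of sheaves of $\Lambda$-modules
$$
0\longrightarrow R^np_!\QQ\longrightarrow\Lambda_C
\longrightarrow\cK\longrightarrow0
$$
in which $\cK$ is constant on each face $C_J$, with stalk
$\Lambda/(P_J(-t^{-1}))$.
\end{prop}

\begin{proof}Consider the following maps of spaces over $C$:
$$
Y\xleftarrow{\ \varphi\ }X\times\ZZ\hookrightarrow(C+iV)\times\ZZ,
\qquad\varphi(z,k):=(Gz,\lambda(z)+2\pi ik).
$$
They commute with $\tau$, acting on $\ZZ$ by $k\mapsto k+1$. The
inclusion is open. The map $X\to U/G$ is proper, because $X$ is closed
in $U$ and $G$ is finite. So is $\varphi$, which is its base change by
$Y\to U/G$.

The $n$-th direct image with proper supports of $\QQ$ under the
projection $(C+iV)\times\ZZ\to C$ is the constant sheaf with stalk
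$H^n_c(V\times\ZZ)$. We identify this module with $\Lambda$ by sending
the orientation class of $V\times\{k\}$ to $t^{-k}$. Pull-back by
$\varphi$, followed by extension by zero, thus defines a
$\Lambda$-linear morphism
$$
\textstyle\int:R^np_!\QQ\longrightarrow\Lambda_C.
$$

Let us compute it at $x\in C_J$. By \ref{ch}~(b) and (c), the fibre of
$X$ over $x$ is the disjoint union of the cones $x+iwD_J$, $w\in G_J$.
The fibre of $U/G$ is its quotient by $G_J$, which is a copy of $D_J$.
Hence $p^{-1}(x)$ is the disjoint union of the translates $\tau^k(e)$,
$k\in\ZZ$, of the open $n$-cell
$$
e:=\varphi\bigl((x+iD_J)\times\{0\}\bigr)\simeq D_J.
$$
It follows that $H^*_c(p^{-1}(x))$ is concentrated in degree $n$, where
it is the free $\Lambda$-module on the orientation class $[e]$. By
Lemma~\ref{jump},
$$
\varphi^{-1}(e)=\coprod_{w\in G_J}(x+iwD_J)\times\{\ell(w)\},
$$
and the piece indexed by $w$ is mapped onto $e\simeq D_J$ by $w^{-1}$,
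which has degree $\det w$. Therefore
$$
{\textstyle\int}[e]=\sum_{w\in G_J}(\det w)\,t^{-\ell(w)}
=P_J(-t^{-1}).
$$
This element is non zero, so $\int$ is injective. Its image on $C_J$ is
a subsheaf of a constant sheaf, with the same stalk $(P_J(-t^{-1}))$ at
every point. The cokernel is thus as stated.
\end{proof}

\section{From Poincar\'e polynomials to monodromy}\label{sec4}

\subsection{Proof of Theorem \ref{closed}}\label{pf}Since
$S\neq\emptyset$, the chamber $C$ has a factor $[0,\infty)$, and so
$H^*_c(C,\Lambda_C)=0$. Proposition~\ref{key} now gives
$\Lambda$-linear isomorphisms
$$
H^m_c(Y)\simeq H_c^{m-n}(C,R^np_!\QQ)\simeq H_c^{m-n-1}(C,\cK).
$$
Filter $C$ by the dimension of the faces. The module $H^*_c(C_J,\cK)$
is $\Lambda/(P_J(-t^{-1}))$, placed in degree $n-|J|$, which
corresponds to $m=2n+1-|J|$. By multiplicativity and (\ref{cyc}),
$$
\zeta(H^*_c(Y))=\prod_{J\subset S}P_J(-T)^{(-1)^{|J|}}.
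$$
The theorem follows from (\ref{zy}).\qed

\subsection{Proof of Theorem \ref{main}}\label{inv}For $I\subset S$,
set
$$
f_I:=\prod_{J\subset I}P_J(T)^{(-1)^{|J|}}.
$$
Then $f_\emptyset=1$, and $f_I=Z(-T,G_I)$ for $I\neq\emptyset$ by
Theorem~\ref{closed}. Suppose that $I$ is the disjoint union of non
empty subsets $I'$ and $I''$ joined by no edge. Then
$P_{J'\cup J''}=P_{J'}P_{J''}$ for $J'\subset I'$ and $J''\subset I''$.
Since $\sum_{J'\subset I'}(-1)^{|J'|}$ and
$\sum_{J''\subset I''}(-1)^{|J''|}$ both vanish, we get $f_I=1$. The
left-hand side of Theorem~\ref{main} is therefore
$$
\prod_{I\subset S}f_I^{(-1)^{|I|}}
=\prod_{J\subset S}\ \prod_{J\subset I\subset S}
P_J(T)^{(-1)^{|I|-|J|}}=P_S(T),
$$
and this is the right-hand side, by (\ref{sol}).\qed

\section{Monodromy computations on the quadric}\label{sec5}

\subsection{}Assume now that $G$ fixes no non zero vector, so that
$|S|=n$. Extend $q(x):=|x|^2$ to a quadratic form on $V_\CC$, and set
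$B:=U\cap\{q=1\}$ and $B_0:=U\cap\{q=0\}$. Let $Z_0$ and $Z_\infty$ be
the zeta functions of the monodromy of $\Delta:B/G\to\CC^\times$ around
$0$ and $\infty$, acting on the cohomology with compact supports of the
general fibre. Define $Z_q$ in the same way for $q^N:U/G\to\CC$ around
$0$. These operators are rational and quasi-unipotent, so the direction
of the loops does not matter. For $a\in\CC^\times$, let $\cL_a$ be the
complex local system of rank one on $\CC^\times$ with monodromy $a$.

\begin{theorem}[Denef and Loeser]\label{quad}The following hold.
\begin{enumerate}
\item[(1)]$Z_0=\prod_IZ(T,G_I)^{(-1)^{n-1-|I|}}$, where $I$ runs over
the connected subsets other than $S$.
\item[(2)]$Z_\infty Z_q=Z(T,G)$.
\item[(3)]For $q:U/G\to\CC$, the virtual monodromy representation of
$Rq_!\Delta^*\cL_a$ around $0$ is $(-1)^{n-1}$ times the character with
value $(-1)^{n+N}a^N$.
\end{enumerate}
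\end{theorem}

\begin{proof}For a $G$-stable locally closed subset $A$ of $U$, let
$Y_A$ be the part of $Y$ over $A/G$, and write $\zeta(A)$ for
$\zeta(H^*_c(Y_A))$. Take $\varepsilon>0$ small and set
$$
A_0:=B\cap\{|\Delta|<\varepsilon\},\qquad
A_\infty:=B\cap\{|\Delta|>1/\varepsilon\}.
$$
The sheaves $R^m\Delta_!\QQ$ of $\Delta:B/G\to\CC^\times$ are locally
constant on the two corresponding punctured discs, whose inverse images
under $\exp$ are half-planes. Hence $Z_0=\zeta(A_0)$ and
$Z_\infty=\zeta(A_\infty)$.

Each point of the quadric $q=1$ is uniquely of the form
$$
z(x,y):=\sqrt{1+|y|^2}\,x+iy,\qquad|x|=1,\quad y\perp x,
$$
and
$|\alpha(z(x,ry))|^2=\alpha(x)^2+r^2(|y|^2\alpha(x)^2+\alpha(y)^2)$.
Consequently:
\begin{enumerate}
\item[$(*)$]if $z(x,y)\in B$ and $y\neq0$, then $|\Delta(z(x,ry))|$
increases strictly from $\Delta(x)$ to $\infty$ as $r$ goes from $0$ to
$\infty$.
\end{enumerate}
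Let $\Sigma$ be the simplex of unit vectors in $C$. Its faces
$\Sigma_J:=\Sigma\cap C_J$, $J\neq S$, have dimension $n-1-|J|$.

\smallskip
(1) Set $\Omega:=\Sigma\cap\{\Delta<\varepsilon\}$. It contains
$\Sigma_J$ for $J\neq\emptyset$. The geometric mean $\Delta^{1/2N}$ of
the forms $\alpha$ is concave on $C$, so the cone
$\{x\in C\mid\Delta(x)^{1/2N}\geq\varepsilon^{1/2N}|x|\}$ is convex.
Thus the non empty compact set $\Sigma\setminus\Omega$ is contractible,
as is $\Sigma$, and $H^*_c(\Omega)=0$.

By $(*)$, the map $z(x,y)\mapsto x$ sends $A_0/G$ onto $\Omega$. Its
fibre over $x\in\Omega\cap\Sigma_J$ is
$\{y\in D_J\cap x^\perp\mid|\Delta(z(x,y))|<\varepsilon\}$, which by
$(*)$ is radially homeomorphic to the open $(n-1)$-cell
$D_J\cap x^\perp$. An element $w\in G_J$ acts on $x^\perp$ with
determinant $\det w$. The proof of Proposition~\ref{key} therefore
applies with $Y$, $X$, $C$, $n$ replaced by $Y_{A_0}$, $X\cap A_0$,
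$\Omega$, $n-1$, and with $C+iV$ replaced by the oriented vector bundle
$\{(x,y)\mid x\in\Omega,\ y\perp x\}$. The cokernel vanishes over the
open face, since $P_\emptyset=1$. Arguing as in \ref{pf}, where now
$m=2n-1-|J|$, we find
\begin{equation}\label{z0}
Z_0=\prod_{J\neq S}P_J(-T)^{(-1)^{|J|}}
=Z(T,G)\,P_S(-T)^{(-1)^{n-1}}.
\end{equation}
By \ref{inv}, $P_S(-T)=\prod_{I\neq\emptyset}Z(T,G_I)^{(-1)^{|I|}}$.
On substituting this, the factor $I=S$ cancels $Z(T,G)$, and the
disconnected $I$ contribute $1$.

\smallskip
(2) We may assume that $1/\varepsilon$ exceeds the maximum of $\Delta$
on $\Sigma$. A point of $A_\infty$ is then uniquely of the form
$z=z(x,ry)$, with $r>0$ and $x,y$ orthonormal. By $(*)$, the map
$$
\theta(z):=(|\Delta(z)|-1/\varepsilon)(x+iy)
$$
is a $G$-equivariant homeomorphism from $A_\infty$ onto $B_0$. The
segment from $z$ to $\theta(z)$ consists of points $bx+icy$ with
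$b,c>0$, so it stays in $U$. Lifting this homotopy to $Y$ gives a
homeomorphism $Y_{A_\infty}\simeq Y_{B_0}$ commuting with $\tau$. Hence
$$
Z(T,G)=\zeta(B_0)\,\zeta(U\setminus B_0)
=Z_\infty\,\zeta(U\setminus B_0).
$$
As in \ref{cov}, $\zeta(U\setminus B_0)$ and $Z_q$ are the zeta
functions, with compact supports, of $z\mapsto e^{\pi i/N}z$ on
$\{\Delta=1,\,q\neq0\}/G$ and on $\{q^N=1,\,\Delta\neq0\}/G$. For an
automorphism of finite order of a variety, this zeta function is
$\prod_k(1-T^k)^{-\chi_k}$, where $\chi_k$ is the Euler characteristic
of the space of orbits of length $k$ (cf.\ \cite[\S9]{Mi1}). In both
cases the orbit space is that of $\CC^\times$ acting on
$(U\setminus B_0)/G$, and a $\CC^\times$-orbit with stabilizer of order
$d$ gives an orbit of length $2N/d$. So $\zeta(U\setminus B_0)=Z_q$.

\smallskip
(3) Where $q\neq0$, we have
$\Delta^*\cL_a\simeq(\Delta/q^N)^*\cL_a\otimes q^*\cL_{a^N}$, and
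$\Delta/q^N$ is invariant under scalars. The monodromy is therefore
$a^N$ times the involution of $H^*_c(B/G,\Delta^*\cL_a)$ induced by
$z\mapsto-z$, the action on the stalk at any fixed point being trivial.
The space $B/G$ is the disjoint union of the open cells
$$
e_J:=\{z(x,y)\mid x\in\Sigma_J,\ y\in D_J\cap x^\perp\},
\qquad J\neq S,
$$
of dimension $2n-2-|J|$. So the virtual rank is
$\sum_{J\neq S}(-1)^{|J|}=(-1)^{n-1}$.

The involution is also induced by $\sigma:=-w_0$, where $w_0$ is the
longest element of $G$. This map preserves $C$ and permutes the basis
$S$ of $V^*$, so $\det(1-\sigma)=0$; also $\det\sigma=(-1)^{n+N}$. It
sends $e_J$ to $e_{\sigma J}$. If $\sigma J=J$, it has a fixed point in
$e_J$, obtained by averaging. It multiplies the orientation of
$\Sigma_J$ by $\operatorname{sgn}(\sigma|_{S\setminus J})$ and that of
$x^\perp$ by $\operatorname{sgn}(\sigma|_S)$, hence that of $e_J$ by
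$\operatorname{sgn}(\sigma|_J)$. The virtual trace is thus
$$
\sum_{\sigma J=J\neq S}(-1)^{|J|}\operatorname{sgn}(\sigma|_J)
=\det(1-\sigma)-(-1)^n\det\sigma=(-1)^{n-1}(-1)^{n+N}.
$$
A virtual representation of a group of order two is determined by its
rank and this trace, and (3) follows.
\end{proof}

\subsection{Conclusion}Theorem~\ref{main} is Theorem 1.3 of \cite{DL2}.
The three assertions of Theorem~\ref{quad} are Theorems 4.2, 5.4 and
6.3 of that paper. The splitting along $q=0$ in (2) and the reduction
to an involution in (3) follow its Lemma 5.1 and Proposition 6.2.
Finally, (\ref{z0}) and assertion (2) give
$$
\frac{Z_0}{Z_\infty Z_q}=P_S(-T)^{(-1)^{n-1}}.
$$
This is Theorem 7.6 of \cite{DL2}, which was deduced there from
Macdonald's integral.

\end{document}
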